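\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Picard groups of Quot schemes]{Picard Groups of Quot Schemes on Curves, with Sharp Bounds on the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any vector bundle of rank $r$ on a smooth complex projective curve of genus $g\geqslant1$, and let $\mc Q$ be the Quot scheme of its quotients of rank $1\leqslant k\leqslant r-2$ and degree $d$. We compute $\Pic(\mc Q)$ as soon as the expected dimension of $\mc Q$ is at least $3$, or at least $r+1$ if $g=1$ or $k=1$. We also give explicit bounds on $d$ for $\mc Q$ to have the expected dimension, to be integral, and to be locally factorial. Examples show that these bounds are sharp.
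\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\geqslant 1$ and a vector bundle $E$ on $C$ of rank $r$ and degree $e$. For integers $d$ and $1\leqslant k\leqslant r-2$, the scheme
$$\mc Q:=\Quot_{C/\C}(E,k,d)$$
parametrizes exact sequences $0\to K\to E\to F\to0$ in which $F$ has rank $k$ and degree $d$. Put $n:=r-k$. The expected dimension of $\mc Q$ is
$$v:=\chi(K,F)=rd-ek-nk(g-1)\,.$$

For trivial bundles on $\mathbb P^1$ the Picard group was found by Str\o mme \cite{St}. In positive genus, $\mc Q$ is irreducible of dimension $v$ for $d\gg0$, by \cite{BDW} for trivial $E$ and by \cite{PR} in general. The class group for trivial $E$ and $d\gg0$ is computed in \cite{HO}. Gangopadhyay and Sebastian \cite{GS} proved that for $d\gg0$ the scheme $\mc Q$ is locally factorial, and that
$$\Pic(\mc Q)\cong\Pic(\Pic^0(C))\times\Z\times\Z$$
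unless $g=1$, $k\geqslant2$ or $g=k=2$. Their bound on $d$ depends on $E$ and involves the threshold of \cite{PR}. The later articles \cite{GS2} and \cite{GI} study line bundles and cones of divisors on the fibers of the determinant map, again for $g\geqslant2$ and $d\gg0$.

We remove the restriction on the genus, and replace $d\gg0$ by the condition
\begin{equation}\label{star}
v\geqslant 3\quad\text{if $g\geqslant2$ and $k\geqslant2$},\qquad v\geqslant r+1\quad\text{if $g=1$ or $k=1$}.
\end{equation}
Let $J:=\Pic^d(C)$ and let $\det:\mc Q\to J$ be the map $F\mapsto\det F$. Fix a point $P\in C$. Write $\mc K$ for the universal kernel and $\lambda$ for the determinant of cohomology. Define
$$\Phi:\Pic(J)\times\Z\times\Z\longrightarrow\Pic(\mc Q),\qquad (M,a,b)\mapsto{\det}^*M\otimes(\det\mc K_P)^{a}\otimes\lambda(\mc K)^{b}\,.$$

\begin{theorem}[Theorem \ref{pic}]\label{intro1}
Assume \eqref{star}. Then for every $E$ the scheme $\mc Q$ is nonempty and connected, $\Phi$ is injective, and
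$$\Pic(\mc Q)\cong\Pic(\Pic^0(C))\times\Z\times\Z\times\C^{h},\qquad h=h^1(\mc Q,\mc O_{\mc Q})-g\,.$$
If $\dim\mc Q=v$, then $h=0$ and $\Phi$ is an isomorphism.
\end{theorem}

Here $\mc Q$ may be reducible or nonreduced. For general $E$, the scheme $\mc Q$ is smooth of dimension $v$ when $v\geqslant0$ and is empty when $v<0$. So for such $E$ the formula of \cite{GS} holds in all degrees in which $\mc Q$ is nonempty, with at most one exception (at most two if $g=1$ or $k=1$). For an arbitrary bundle, define
$$\theta(E):=\min\{\,d-k(\mu_{\max}(E)+g-1),\ \ d-e+n(\mu_{\min}(E)-g+1)\,\}\,.$$

\begin{theorem}[Theorem \ref{effective}]\label{intro2}\leavevmode
\begin{enumerate}
\item If $\theta(E)>r-2$, then $\mc Q$ is a local complete intersection of dimension $v$ and $\Phi$ is an isomorphism.
\item If $\theta(E)>r-1$, then $\mc Q$ is integral.
\item If $\theta(E)>r$, then $\mc Q$ is normal and locally factorial.
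\end{enumerate}
\end{theorem}

The last section shows that the bounds are sharp in the following sense. The number $r+1$ in \eqref{star} cannot be lowered for any $(g,r,k)$ with $g=1$ or $k=1$. The number $3$ cannot be lowered when $g=2$ and $k=r-2\geqslant2$. Each of the three bounds in Theorem \ref{intro2} is best possible for the trivial bundle on every curve, when $2k\geqslant r$. We do not know whether $h$ can be nonzero under \eqref{star} when $\dim\mc Q>v$. In any case the factor $\C^h$ disappears on the seminormalization of $\mc Q$.

The proofs run as follows. For Theorem \ref{intro1} we let $E$ vary with fixed determinant. The total space of the resulting family is smooth, and its cohomology is known from \cite{AB}. Its critical points come from nilpotent Higgs fields, as in \cite{La}. A dimension count shows that they cause no monodromy on $H^1$ or $H^2$, and the classical Lefschetz method then computes these groups for every fiber. For line subsheaves, results of this type go back to \cite{FL}. For Theorem \ref{intro2} we follow \cite{PR} and \cite{GS} in bounding a bad locus by means of Harder--Narasimhan filtrations. The sharp constants come from Clifford's inequality and convexity.

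\section{Preliminaries}

We write $G:=g-1$, $\omega$ for the canonical bundle of $C$, and $x_+:=\max\{x,0\}$. For coherent sheaves $A,B$ on $C$ we have
$$\chi(A,B)=\rk A\deg B-\rk B\deg A-G\rk A\rk B=-\chi(B,A\otimes\omega)\,.$$
The dimension of a Quot scheme at a point $[K\subset E]$ lies between $\chi(K,F)$ and $\hom(K,F)$. If it equals $\chi(K,F)$, the scheme is a local complete intersection there. If $\Ext^1(K,F)=0$, it is smooth there. See \cite[Proposition 2.2.8]{HL}.

The stack ${\rm Coh}_A$ of sheaves with the rank and degree of $A$ is smooth and irreducible of dimension $-\chi(A,A)$. The stack of sequences $0\to A\to X\to B\to0$ is a vector bundle stack of rank $-\chi(B,A)$ over ${\rm Coh}_A\times{\rm Coh}_B$; see \cite[\S3]{GHS}. Comparing dimensions gives the following.

\begin{lemma}\label{ext}
Fix the ranks and degrees of $A$ and $B$. The sheaves $X$ which fit in a sequence $0\to A\to X\to B\to0$ have codimension at least $-\chi(A,B)$ in ${\rm Coh}_X$.
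\end{lemma}

In particular, sheaves of rank $k$ with torsion have codimension at least $k$. For $k=1$ they form an irreducible divisor.

By the \emph{slopes} of a vector bundle $V$ we mean its Harder--Narasimhan slopes, each repeated according to rank. The slopes of $A^\vee\otimes B$ are the differences of those of $B$ and $A$. Summing over the slopes $x$ of $V$, we have for real $a$
\begin{equation}\label{polygon}
\sum(x-a)_+=\max_{W\subset V}(\deg W-a\rk W)\,.
\end{equation}

\begin{lemma}\label{clifford}
Let $c(x):=\frac12(x+2)_++\frac12(x-2g)_+$. Then $h^0(V)\leqslant\sum c(x)$.
\end{lemma}
\begin{proof}
We may take $V$ semistable of slope $x$. Then $h^0(V)/\rk V$ is $0$ for $x<0$ and is $x-G$ for $x>2G$. For $0\leqslant x\leqslant 2G$ it is at most $1+x/2$, by Clifford's inequality \cite[Theorem 2.1]{BGN}.
\end{proof}

Let $\tilde K\subset E$ have rank $n$ and degree $e-d+1$, and let $x\neq P$. A pencil of hyperplanes in the fiber $\tilde K_x$ gives a curve $\mathbb P^1\to\mc Q$ of subsheaves of colength one in $\tilde K$. We call it a \emph{Hecke line}. On it the map $\det$ is constant, $\det\mc K_P$ is trivial, and $\lambda(\mc K)$ has degree $-1$. So a line bundle in the image of $\Phi$ has the same degree on all Hecke lines.

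We shall use the following known results. Cohomology has integer coefficients unless stated otherwise.

\begin{enumerate}
\item[(F1)] Deleting a closed subset of codimension $\geqslant2$ from a complex manifold or a smooth stack does not change $\pi_i$ or $H^i$ for $i\leqslant2$.
\item[(F2)] The stack of bundles of rank $a\geqslant2$ with an isomorphism of the determinant to a fixed line bundle is simply connected. It has $H_2=\Z$, and $\lambda$ generates $H^2$. Indeed, by \cite[\S2]{AB} it has the homotopy type of the space of sections of a $BSU(a)$-bundle over $C$. So $\pi_1=0$ and $\pi_2=H^2(C,\pi_4BSU(a))$, and $\lambda$ has degree $\pm1$ on a generator by Riemann--Roch.
\item[(F3)] Let $X$ be a local complete intersection of pure dimension $v+1$, proper and flat over a disc. Suppose the singular locus of the fiber $X_0$ has dimension $\leqslant v-3$. Then the specialization map $H^i(X_0)\to H^i(X_t)$ is bijective for $i\leqslant2$. Indeed, the vanishing cycles shifted by $v$ form a perverse sheaf supported on that locus, so they vanish in degrees $<3$; see \cite[Theorems 5.1.20, 5.2.21 and \S6.1]{Di}.
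\item[(F4)] For a smooth projective morphism over a smooth connected variety, every monodromy invariant rational class on a fiber extends to any smooth compactification of the total space \cite[Th\'eor\`eme 4.1.1]{De}.
\item[(F5)] If $\pi:X\to T$ is a projective surjection of quasi-projective varieties and $X$ is smooth, then the sheaves $R^i\pi_*\omega_X$ are torsion free \cite[Theorem 2.1]{Ko}.
\item[(F6)] For a projective scheme $Y$, the projection $H^i(Y,\C)\to{\rm Gr}^0_FH^i(Y,\C)$ factors functorially through $H^i(Y,\mc O_Y)$ \cite{DB}. The map $H^1(Y,\mc O_Y)\to{\rm Gr}_F^0H^1(Y,\C)$ is bijective if $Y$ is smooth. It is injective if $Y$ is seminormal, since then $\mc O_Y$ is the zeroth cohomology sheaf of the Du Bois complex \cite[\S5]{Sa}.
\end{enumerate}

\section{Locus of obstructed quotients}

Let $\mf E$ be the stack of sequences $0\to K\to E'\to F\to0$, where $E'$ is any vector bundle of rank $r$ and degree $e$, and $F$ has rank $k$ and degree $d$. It is open in a vector bundle stack over ${\rm Coh}_K\times{\rm Coh}_F$, so it is smooth and irreducible. The map
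$$\pi:\mf E\longrightarrow{\rm Bun}_{r,e}$$
is projective, its fibers are the Quot schemes, and $\dim\mf E=\dim{\rm Bun}_{r,e}+v$. It is smooth outside the closed subset $\Sigma$ where $\Ext^1(K,F)\neq0$.

\begin{lemma}\label{critical}
Assume \eqref{star}. Let $Z\subset\Sigma$ be closed and irreducible, of codimension $z$ in $\mf E$. Then $z\geqslant2$. If $\pi(Z)$ has codimension at most $1$, then $z\geqslant4$.
\end{lemma}
\begin{proof}
By Serre duality, every point of $Z$ admits a nonzero map $\varphi:F\to K\otimes\omega$. Let $A$, $M$, $B$ be its kernel, image and cokernel. We may assume that their ranks and degrees are constant on a dense subset of $Z$. Put
$$j:=\rk M,\qquad x:=-\chi(A,M),\qquad y:=-\chi(M,B)\,.$$
Then $1\leqslant j\leqslant\min\{n,k\}$.

The stack of triples $(F,K,\varphi)$ of this type has dimension at most
$$-\chi(A,A)-\chi(M,M)-\chi(B,B)-\chi(M,A)-\chi(B,M)\,.$$
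This is $\dim({\rm Coh}_K\times{\rm Coh}_F)-(x+y+j^2G)$. We can rescale $\varphi$, and $\mf E$ is smooth over ${\rm Coh}_K\times{\rm Coh}_F$. Together with Lemma \ref{ext} for $F$ and for $K\otimes\omega$, this gives
\begin{equation}\label{z}
z\geqslant x+y+j^2G+1,\qquad z\geqslant x,\qquad z\geqslant y\,.
\end{equation}
The bundle $E'$ has the quotient $M$ and the subsheaf $M\otimes\omega^{-1}$. Note that $\chi(K,M)=y+j^2G$ and $\chi(F,M)=-x-j^2G$. So Lemma \ref{ext} bounds the codimension of $\pi(Z)$ below by $x-y-j^2G$ and by $y-x-j^2G$.

Suppose the Lemma fails. We claim that
\begin{equation}\label{xy}
x\leqslant1,\qquad y\leqslant1,\qquad x+y+j^2G\leqslant2\,.
\end{equation}
If $z\leqslant1$, this follows from \eqref{z}. Otherwise $z\leqslant3$ and $\pi(Z)$ has codimension $\leqslant1$. Then $x+y+j^2G\leqslant2$ and $|x-y|-j^2G\leqslant1$. Adding gives $2\max\{x,y\}\leqslant3$, which proves the claim.

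Eliminating $\deg M$ from the formulas for $x$ and $y$ gives
$$jv=nx+ky+jG(jr-nk)\,.$$
Let $a:=\min\{n,k\}$ and $b:=\max\{n,k\}$. By \eqref{xy} we have $nx+ky\leqslant a(2-j^2G)+(b-a)$. Hence
$$jv\leqslant r-jb(a-j)G\,.$$
In particular $v\leqslant r$, which contradicts \eqref{star} if $g=1$ or $k=1$.

Now let $g\geqslant2$ and $k\geqslant2$, so that $a\geqslant2$. If $j<a$, then $jb(a-j)G\geqslant b(a-1)\geqslant r-2$, and so $v\leqslant2$. If $j=n$, then $B$ is torsion. If $j=k$, then $A$ is torsion and $k\cdot{\rm length}(A)=x\leqslant1$, so $A=0$. In both of these cases $\chi(A,B)\geqslant0$, and
$$v=-\chi(F,K\otimes\omega)=x+y+j^2G-\chi(A,B)\leqslant2\,.$$
This again contradicts \eqref{star}.
\end{proof}

\section{Cohomology of $\mc Q$ in low degrees}

Throughout this section we assume \eqref{star}. Let $\mf B$ be the stack of bundles $E'$ of rank $r$ with an isomorphism $\det E'\cong\det E$. Let $\mf X\to\mf B$ be the pullback of $\mf E$. The tensor product map $\mf B\times\Pic^0(C)\to{\rm Bun}_{r,e}$ is smooth, and the pullback of $\mf E$ along it is $\mf X\times\Pic^0(C)$. So Lemma \ref{critical} holds for $\mf X\to\mf B$ as well. In particular, a closed subset of $\mf B$ of codimension $\geqslant2$ has a preimage of codimension $\geqslant2$. We use the same symbol for a line bundle and its first Chern class.

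\begin{lemma}\label{total}
We have $H^1(\mf X)=H^1(J)$ and
$$H^2(\mf X)=H^2(J)\oplus\Z\det\mc K_P\oplus\Z\lambda(\mc K)\oplus\Z\lambda(\mc F)\,,$$
where $\mc F$ is the universal quotient.
\end{lemma}
\begin{proof}
Let $\mf X^{\rm tf}$ be the open substack where $F$ is locally free. It is a vector bundle stack over the stack $\mf M$ of pairs of bundles $(K,F)$ with an isomorphism $\det K\otimes\det F\cong\det E$. So it has the same cohomology as $\mf M$.

Taking $\det K$ fibers $\mf M$ over the Picard stack, which is isomorphic to $J\times B\mathbb G_m$. By (F2) the fiber is simply connected. Its $H^2$ has the basis $\lambda(\mc K),\lambda(\mc F)$ if $k\geqslant2$, and the basis $\lambda(\mc K)$ if $k=1$. The Leray spectral sequence gives the assertion for $\mf X^{\rm tf}$, with the last summand omitted if $k=1$. For $k\geqslant2$ we conclude by (F1).

If $k=1$, the complement of $\mf X^{\rm tf}$ is an irreducible divisor $D$. All the classes found above extend to $\mf X$. Hence $H^1$ is unchanged, and $H^2(\mf X)\to H^2(\mf X^{\rm tf})$ is onto with kernel generated by $[D]$. The class $\lambda(\mc F)-\lambda(\det\mc F)$ lies in this kernel and has degree $1$ on a Hecke line. So it generates the kernel freely. As $\lambda(\det\mc F)$ comes from the Picard stack, the Lemma follows.
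\end{proof}

We now pass from stacks to varieties. Let $\mf B_m\subset\mf B$ be the open substack where $\mu_{\min}(E'(mP))>2g-1$. For large $m$ it contains $E$, and its complement has codimension $\geqslant2$ by Lemma \ref{ext}. Over $\mf B_m$ the spaces $H^0(E'(mP))^{\oplus(r+2)}$ form a vector bundle. Let $T$ be its open subset of tuples which generate $E'(mP)$. The complement of $T$ has codimension $\geqslant2$.

Then $T$ is a smooth irreducible quasi-projective variety, because it is a $\mathbb G_m$-torsor over a locally closed subscheme of a Quot scheme. Let $\pi:\mc X\to T$ be the pullback of $\mf X$, with fibers $\mc Q_t$. The variety $\mc X$ is smooth and irreducible, and $\mc Q$ is one of the fibers. By (F1), the conclusions of (F2) hold for $T$, and Lemma \ref{total} holds for $\mc X$. Lemma \ref{critical} holds for $\pi$. In particular $\pi$ is smooth somewhere, and so it is surjective.

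\begin{proposition}\label{cohomology}
For every $t\in T$ the scheme $\mc Q_t$ is nonempty and connected, and
$$H^1(\mc Q_t)=H^1(J),\qquad H^2(\mc Q_t)=H^2(J)\oplus\Z\det\mc K_P\oplus\Z\lambda(\mc K)\,.$$
\end{proposition}
\begin{proof}
Let $T^1\subset T$ be the open set of those $t$ with $\dim(\Sigma\cap\mc Q_t)\leqslant v-3$, and let $\mc X^1:=\pi^{-1}(T^1)$. By Lemma \ref{critical}, the complements of $T^1$ and $\mc X^1$ have codimension $\geqslant2$. Thus $T^1$ is simply connected, $H_2(T^1)=\Z$, and $H^i(\mc X^1)=H^i(\mc X)$ for $i\leqslant2$.

Over $T^1$ the fibers have dimension $v$, so $\pi$ is a flat local complete intersection morphism there. By (F3), for $i\leqslant2$ all specialization maps of the constructible sheaf $R^i\pi_*\Z$ along discs in $T^1$ are bijective. Hence this sheaf is locally constant on $T^1$, and so it is constant. As $\mc X^1$ is connected, so are the fibers over $T^1$.

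Let $t\in T^1$, and consider the Leray spectral sequence of $\mc X^1\to T^1$. We have $E_2^{1,q}=0$ for $q\leqslant2$. By the universal coefficient theorem, the groups $E_2^{2,1}$ and $E_3^{3,0}=H^3(T^1)$ are torsion free. The generator of $H^2(T^1)$ pulls back to $\lambda(\mc K)+\lambda(\mc F)$, which has infinite order by Lemma \ref{total}. So $d_2$ vanishes on $E_2^{0,1}$, and $H^1(\mc X^1)=H^1(\mc Q_t)$.

Applying (F4) over the open set where $\pi$ is smooth shows that $H^2(\mc X^1)\to H^2(\mc Q_t)$ has finite cokernel. Hence the differentials $d_2$ and $d_3$ leaving $E^{0,2}$ have finite image. Their targets are torsion free, so they vanish. We obtain an exact sequence
$$0\longrightarrow\Z(\lambda(\mc K)+\lambda(\mc F))\longrightarrow H^2(\mc X^1)\longrightarrow H^2(\mc Q_t)\longrightarrow0\,.$$
With Lemma \ref{total}, this proves the Proposition for $t\in T^1$.

Let $t_0\in T$ be arbitrary. Take a small ball $U$ around $t_0$ and a point $t\in U\cap T^1$. By (F1), $U\cap T^1$ is $2$-connected, and $H^i(\pi^{-1}U)=H^i(\pi^{-1}(U\cap T^1))$ for $i\leqslant2$. The Leray spectral sequence now shows that $H^i(\pi^{-1}U)\to H^i(\mc Q_t)$ is injective for $i\leqslant2$. The groups listed in the Proposition map to the source, and they map isomorphically onto the target. Hence they map isomorphically onto $H^i(\pi^{-1}U)$. Shrinking $U$ and using proper base change gives the assertion for $t_0$.
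\end{proof}

\section{Picard group of $\mc Q$}

\begin{lemma}\label{coherent}
Assume \eqref{star}. The map $H^1(J,\mc O_J)\to H^1(\mc Q,\mc O_{\mc Q})$ is injective. It is bijective if $\mc Q$ is seminormal or if $\dim\mc Q=v$.
\end{lemma}
\begin{proof}
By Proposition \ref{cohomology}, $H^1(J)\to H^1(\mc Q)$ is an isomorphism of mixed Hodge structures. So the composite
$$H^1(J,\mc O_J)\longrightarrow H^1(\mc Q,\mc O_{\mc Q})\longrightarrow{\rm Gr}^0_FH^1(\mc Q,\C)$$
is bijective. By (F6), this proves injectivity and the seminormal case.

Suppose $\dim\mc Q=v$. Shrink $T$ so that all fibers have dimension $v$. Then $\pi$ is flat, and $\omega_\pi$ restricts to the dualizing sheaf on each fiber. Cup product and trace give maps
$$\tau_i:R^{v-i}\pi_*\omega_\pi\longrightarrow H^i(J,\mc O_J)^\vee\otimes\mc O_T\qquad(i=0,1)\,.$$
Assume that the source commutes with base change. Then the fiber of $\tau_i$ at $t$ is the Serre dual of $H^i(J,\mc O_J)\to H^i(\mc Q_t,\mc O_{\mc Q_t})$. The latter map is injective for all $t$, and bijective when $\mc Q_t$ is smooth. So $\tau_i$ is surjective and generically injective. By (F5) it is an isomorphism.

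The assumption holds for $i=0$, as $v$ is the top degree. Hence $R^v\pi_*\omega_\pi$ is locally free, and so the assumption also holds for $i=1$. Thus $h^1(\mc O_{\mc Q})=h^{v-1}(\omega_{\mc Q})=g$.
\end{proof}

\begin{theorem}\label{pic}
Assume \eqref{star}. Then $\mc Q$ is nonempty and connected, $\Phi$ is injective, and
$$\Pic(\mc Q)\cong\Pic(J)\times\Z\times\Z\times\C^h,\qquad h=h^1(\mc O_{\mc Q})-g\,.$$
If $\dim\mc Q=v$, then $\Phi$ is an isomorphism. For every $E$, the analogous map for the seminormalization of $\mc Q_{\rm red}$ is an isomorphism.
\end{theorem}
\begin{proof}
The first assertion is part of Proposition \ref{cohomology}. The exponential map of the Artin ring $H^0(\mc O_{\mc Q})$ is onto its units. So GAGA and the exponential sequence give
$$0\to H^1(\mc Q,\mc O_{\mc Q})/H^1(\mc Q)\to\Pic(\mc Q)\xrightarrow{c_1}H^2(\mc Q)\to H^2(\mc Q,\mc O_{\mc Q})\,.$$
By Proposition \ref{cohomology}, the Chern class of a line bundle is uniquely of the form $\det^*\xi+a\det\mc K_P+b\lambda(\mc K)$. Then $\det^*\xi$ is also a Chern class, so it vanishes in ${\rm Gr}^0_FH^2(\mc Q,\C)$ by (F6). The map $\det^*$ is an injective morphism of mixed Hodge structures. Hence $\xi^{0,2}=0$, and $\xi$ is the class of a line bundle on $J$.

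Thus $\Phi$ induces an isomorphism from ${\rm NS}(J)\times\Z\times\Z$ to the image of $c_1$. Since $H^1(\mc Q)=H^1(J)$, Lemma \ref{coherent} shows that $\Phi$ is injective. It also shows that a linear complement of $H^1(\mc O_J)$ in $H^1(\mc O_{\mc Q})$ maps isomorphically to a complement of the image of $\Phi$. This complement is zero if $\dim\mc Q=v$. The seminormalization is homeomorphic to $\mc Q$, so the same argument applies to it.
\end{proof}

\section{Codimension of the bad locus}

Let $\mc Q_{\rm g}\subset\mc Q$ be the open set where $\Ext^1(K,E)=0$, and let $\mc Q_{\rm b}$ be its complement. The set $\mc Q_{\rm g}$ is open in the vector bundle with fibers $\Hom(K,E)$ over an open substack of ${\rm Bun}_{n,e-d}$. So if it is nonempty, it is smooth and irreducible of dimension $v$. Our aim is to bound $\dim\mc Q_{\rm b}$.

Assume $\theta(E)>r-2$, and fix a real number $\theta$ with $r-2<\theta<\theta(E)$. Define $\mu^\pm$ by
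$$d=k(\mu^++G)+\theta,\qquad e-d=n(\mu^--G)-\theta\,.$$
Then $\mu^-<\mu_{\min}(E)\leqslant\mu_{\max}(E)<\mu^+$. Until the end of the proof of Proposition \ref{bad}, we measure degrees by $\deg-\mu^-\rk$. This affects neither $\chi(A,B)$ nor the differences of slopes. Put
$$w:=\mu^+-\mu^->0,\qquad L:=w+G,\qquad\gamma:=G+2\,.$$
The slopes of $E$ now lie in $[0,w]$, and
$$\deg K=-nG-\theta,\qquad\deg F=kL+\theta,\qquad\deg E=kL-nG,\qquad v=r\theta+nkL\,.$$

Let $N\subset E$ be a subsheaf of rank $j\leqslant n$ with all slopes $>-G$. We allow $N=0$. Let $H=\tilde N/N$ be the part of $E/N$ made up of its torsion and its Harder--Narasimhan pieces of slope $>L+2$. Put $\bar E:=E/\tilde N$, and define
$$t:=\rk H,\qquad n':=n-j,\qquad k':=k-t,$$
$$\nu:=\deg N+jG,\qquad\epsilon:=\deg H-t(L+2),\qquad\delta:=\nu+\epsilon\,.$$
Then $\nu,\epsilon\geqslant0$. The slopes $\tau$ of $\tilde N$ lie in $[-G,w]$, and the slopes $\eta$ of $\bar E$ lie in $[0,L+2]$. The ranks of these bundles are $\rho:=j+t$ and $\sigma:=n'+k'$. Their degrees are
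$$\deg\tilde N=tL-jG+\delta+2t,\qquad\deg\bar E=k'L-n'G-\delta-2t\,.$$
Define the nonnegative numbers
$$U:=\sum\frac{w-\tau}{L},\qquad V:=\sum\frac{\eta}{L+2},\qquad U':=\rho-U,\qquad V':=\sigma-V\,.$$
Set $p:=j-U$ and $q:=k'-V$. Then $U'=t+p$, $V'=n'+q$, and
\begin{equation}\label{pq}
Lp=t\gamma+\delta,\qquad(L+2)q=n'G+2k+\delta,\qquad Lq=n'G+2t+2V+\delta\,.
\end{equation}

\begin{lemma}\label{subs}
The subsheaves $N$ with given $j,t,\nu,\epsilon$ form a set of dimension at most
$$\chi(N,F)-j(\theta-r+j)-\frac{n'\gamma\epsilon}{2(L+2)}\,.$$
\end{lemma}
\begin{proof}
Choosing first $\tilde N$ and then $N\subset\tilde N$, we bound the dimension by the largest value of $\hom(\tilde N,\bar E)+\hom(N,H)$.

The function $c(x)-(x-G)$ is convex and nonincreasing. It equals $G/2$ at $\gamma$ and vanishes at $\gamma+L$. The slopes of $H$ modulo torsion exceed $w+\gamma$. So Lemma \ref{clifford} gives
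\begin{equation}\label{NH}
\hom(N,H)\leqslant\chi(N,H)+\frac{tG\nu}{2L}\,.
\end{equation}

Put $s:=\min\{w,2\}$, $A:=\sum\tau_+/w$ and $B:=\sum(w-\eta)_+/w$. A separately convex function on a rectangle is bounded by the bilinear interpolation of its values at the corners. This gives
$$(\eta-\tau-2g)_+\leqslant w\,\frac{w-\tau}{L}\,\frac{\eta}{L+2},\qquad(\tau-\eta-2)_+\leqslant(w-s)\,\frac{\tau_+}{w}\,\frac{(w-\eta)_+}{w}\,.$$
For the second inequality use the square $[0,w]^2$, outside of which the left side is zero. Lemma \ref{clifford} now yields
\begin{equation}\label{NE}
2\hom(\tilde N,\bar E)\leqslant\deg(\tilde N^\vee\otimes\bar E)+2\rho\sigma+(w-s)AB+wUV\,.
\end{equation}

Let $u_1:=U'-A$ and $u_2:=V'-B$. Termwise comparison shows that $0\leqslant u_1\leqslant U'$ and $0\leqslant u_2\leqslant V'$. By \eqref{polygon}, applied to $E$ and its dual, we have $wA\leqslant\deg E$ and $wB\leqslant rw-\deg E$. Since $\deg E=wU'-GU+(L+2)V$, these inequalities read
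\begin{equation}\label{u}
wu_1\geqslant GU-(L+2)V,\qquad wu_2\geqslant\gamma V-LU\,.
\end{equation}

Riemann--Roch gives
\begin{align*}
\chi(N,F)-\chi(N,H)&=j(k'L+\theta-2t-\epsilon)-k'\nu\,,\\
\deg(\tilde N^\vee\otimes\bar E)&=(jk'-tn')(L+G)-r(\delta+2t)\,.
\end{align*}
Substituting in \eqref{NE}, we get
\begin{equation}\label{Lambda}
\chi(N,F)-\chi(N,H)-\hom(\tilde N,\bar E)\geqslant j(\theta-r+j)+\Lambda/2\,,
\end{equation}
where
$$\Lambda:=2t^2+w(jk'-UV)+tn'(w+2G)+(t+n')\delta+(k'-j)(\epsilon-\nu)-(w-s)AB\,.$$
We have $jk'-UV=Uq+Vp+pq$. Also \eqref{pq} gives
$$2t^2+2tn'G+(t+n')\delta=L(tq+n'p)-2t(V+n')\,.$$
With $\Gamma:=wU'V'-(w-s)AB$, it follows that
$$\Lambda=w(Uq+Vp)+G(tq+n'p)-2t(V+n')+(k'-j)(\epsilon-\nu)+\Gamma\,.$$

Let $p_0:=t\gamma/L$. Then $p=p_0+\delta/L$ and $q\geqslant(2V+\delta)/L$. Note that
$$wp_0+2Gt/L\geqslant2t,\qquad Gp_0+s(t+p_0)\geqslant2t\,.$$
The second inequality is clear if $s=2$, and follows from $Lp_0=t\gamma$ if $s=w$. Writing $\Gamma':=\Gamma-sn'(t+p_0)$, we obtain
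$$L\Lambda\geqslant\delta\bigl(w(U+V)+G(t+n')\bigr)+L(k'-j)(\epsilon-\nu)+L\Gamma'\,.$$
By \eqref{pq} we have $L(k'-j)=(L+2)V-LU+(n'-t)G$. Collecting the coefficients of $\epsilon$ and $\nu$ and using \eqref{u}, we find
\begin{equation}\label{almost}
L\Lambda\geqslant\epsilon(2Gn'-wu_1)+\nu(2Gt-wu_2)+L\Gamma'\,.
\end{equation}
Now $\Gamma'=s\bigl(U'V'-n'(t+p_0)\bigr)+(w-s)(U'V'-AB)$. As $p,q\geqslant\delta/L$, we have
\begin{align*}
L\bigl(U'V'-n'(t+p_0)\bigr)&\geqslant\delta\max\{U'+n',V'\}\geqslant\epsilon(u_1+n')+\nu u_2\,,\\
L(U'V'-AB)&\geqslant L\max\{u_1V',u_2U'\}\geqslant\epsilon u_1+\nu u_2\,.
\end{align*}
So \eqref{almost} gives $L\Lambda\geqslant(2G+s)n'\epsilon+2Gt\nu$. Finally $\gamma L/(L+2)\leqslant\min\{\gamma,L\}=G+s$, and therefore
$$\Lambda\geqslant\frac{n'\gamma\epsilon}{L+2}+\frac{tG\nu}{L}\,.$$
The Lemma follows from this, \eqref{NH} and \eqref{Lambda}.
\end{proof}

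\begin{lemma}\label{quots}
Fix $N$ as above, and let $1\leqslant i\leqslant n'$. The locally free quotients $M$ of $\bar E$ of rank $i$ and degree $m$, with all slopes $\leqslant G$, form a set of dimension at most
$$n'm+i(\theta+\nu)-i(\theta-r+j+i)+\frac{n'\gamma\epsilon}{2(L+2)}\,.$$
\end{lemma}
\begin{proof}
Put $\ell:=\frac12\sum(1-\eta/\gamma)_+$. Let $S$ be the kernel of $\bar E\to M$, and let $S'\subset S$ be its part with slopes $\geqslant-\gamma$. Let $S'':=S/S'$ have rank $a$ and degree $-X$. The bundle $M':=\bar E/S'$ has rank $i+a$, degree $m-X$, and slopes $y\in[0,G]$. Hence $0\leqslant X-2a\leqslant m$. Choosing first $M'$ and then $M$, we bound the dimension by the largest value of $\hom(S',M')+\hom(S'',M)$.

For $x\geqslant\gamma$ we have $c(G+x)=x$. So Lemma \ref{clifford} gives $\hom(S'',M)\leqslant iX$.

The slopes of $S'^\vee\otimes M'$ are at most $2g$. By Lemma \ref{clifford} and \eqref{polygon}, it has a subsheaf $W$ with $2\hom(S',M')\leqslant\deg W+2\rk W$. The preimage of $W$ in $\bar E^\vee\otimes M'$ has the same degree, and its rank is larger by $(i+a)^2$. Using \eqref{polygon} again, and $y+2\leqslant\gamma$, we get
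$$2\hom(S',M')+2(i+a)^2\leqslant\sum_{y,\eta}(y+2-\eta)_+\leqslant2\ell\,(m-X+2i+2a)\,.$$
So the dimension is at most
$$\ell(m+2i)-i^2+(i-\ell)(X-2a)-a^2\leqslant\max\{\ell,i\}\,m+2\ell i-i^2\,.$$
As $0\leqslant m\leqslant iG$ and $i\leqslant n'$, it now suffices to prove
$$2\ell+(\ell-n')_+G\leqslant r-j+\nu+\frac{\gamma\epsilon}{2(L+2)}\,.$$
If $\ell\leqslant n'$, this holds because $2\ell\leqslant\sigma\leqslant r-j$. Otherwise the left side is $\gamma\ell-n'G$. We have $2\ell\leqslant V'=n'+q$, and \eqref{pq} gives $\gamma q\leqslant n'G+2k+\nu+\gamma\epsilon/(L+2)$. The inequality follows, since $n'+k=r-j$.
\end{proof}

\begin{proposition}\label{bad}
If $\theta(E)>r-2$, then $\dim\mc Q_{\rm b}\leqslant v-(\theta(E)-r+1)$.
\end{proposition}
\begin{proof}
For $[K\subset E]\in\mc Q$, let $N\subset K$ be the part with slopes $>-G$, and let $K':=K/N$. The invariants $j,t,\nu,\epsilon$ take finitely many values, and we fix them. We first bound the dimension of the set of those $K$ with a given $N$.

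The slopes of $K'\otimes\omega$ are at most $G$, so every map $E/N\to K'\otimes\omega$ factors through $\bar E$. By Serre duality,
$$\hom(K',E/N)=\chi(K',E/N)+\hom(\bar E,K'\otimes\omega)\,.$$
Stratify the stack of bundles $K'$ by the last term. Where it is zero, the subsheaves $K'\subset E/N$ form a set of dimension at most $\chi(K',F)$. On the other strata, they form a set of dimension at most $\chi(K',E/N)$ plus the dimension of the stack of pairs $(K',\psi)$ with $0\neq\psi:\bar E\to K'\otimes\omega$.

Such a pair is given by the image $M$ of $\psi$, which is a quotient as in Lemma \ref{quots}, together with a sequence $0\to M\to K'\otimes\omega\to B\to0$. For fixed $M$, these sequences form a stack of dimension at most
$$-\chi(B,B)-\chi(B,M)=-\chi(K',K')-\chi(K',M)\,.$$
Also $\chi(K',M)=n'm+i(\theta+\nu)$. By Lemma \ref{quots}, the $K$ with given $N$ therefore lie in finitely many sets, each of dimension at most
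$$\chi(K',F)-i(\theta-r+j+i)+\frac{n'\gamma\epsilon}{2(L+2)}$$
for some $i\geqslant0$. Here $i=0$ stands for the stratum where $\Hom(\bar E,K'\otimes\omega)=0$.

Now let $N$ vary and apply Lemma \ref{subs}. We obtain sets of dimension at most
$$v-j(\theta-r+j)-i(\theta-r+j+i)\,.$$
If $j=i=0$, then $\bar E=E$, $K'=K$ and the point lies in $\mc Q_{\rm g}$. In all other cases the bound is at most $v-(\theta-r+1)$, because $\theta>r-2$. Letting $\theta$ tend to $\theta(E)$ completes the proof.
\end{proof}

\begin{theorem}\label{effective}
If $\theta(E)>r-2$, then $\mc Q$ is a local complete intersection of dimension $v$ and $\Phi$ is an isomorphism. If $\theta(E)>r-1$, then $\mc Q$ is integral. If $\theta(E)>r$, then $\mc Q$ is normal and locally factorial.
\end{theorem}
\begin{proof}
Let $\theta(E)>r-2$. Then $v=r\theta+nkL>r(r-2)\geqslant r$, so \eqref{star} holds and $\mc Q$ is nonempty. By Proposition \ref{bad} we have $\dim\mc Q\leqslant v$. Hence $\mc Q$ is a local complete intersection of pure dimension $v$, and Theorem \ref{pic} applies.

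If $\theta(E)>r-1$, then $\mc Q_{\rm g}$ is dense. So $\mc Q$ is irreducible, generically reduced and Cohen--Macaulay, and hence integral.

If $\theta(E)>r$, then $\mc Q_{\rm b}$ has codimension $\geqslant2$. So $\mc Q$ is normal, and its class group is $\Pic(\mc Q_{\rm g})$. Choose a quasi-compact open substack $\mf U\subset{\rm Bun}_{n,e-d}$ containing the image of $\mc Q$. Recall that $\mc Q_{\rm g}$ is open in a vector bundle over an open substack of the smooth stack $\mf U$. Hence every line bundle on $\mc Q_{\rm g}$ is pulled back from $\mf U$, and so it extends to $\mc Q$. Thus every Weil divisor on $\mc Q$ is Cartier.
\end{proof}

\section{Sharpness of the bounds}

We use two standard facts about a general bundle $E$. Its Quot schemes and flag Quot schemes are empty or smooth of the expected dimension, by generic smoothness applied to the smooth stacks of flags. For $g\geqslant2$, if the Quot scheme of line subsheaves or of rank one quotients has expected dimension zero, then it consists of $r^g$ points \cite{Ho}.

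\begin{proposition}
In each of the following cases there is a bundle $E$ for which $\mc Q$ is smooth of dimension $v$ and $\Phi$ is not surjective.
\begin{enumerate}
\item $g=1$ and $v=r$.
\item $g\geqslant2$, $k=1$ and $v=r$.
\item $g=2$, $k=r-2\geqslant2$ and $v=2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $E=L_1\oplus\dots\oplus L_r$, with distinct line bundles of degree $0$, and let $d=1$. A nonzero element of $\Ext^1(K,F)^\vee=\Hom(F,K)$ would give a nonzero nilpotent endomorphism of $E$. There is none, so $\mc Q$ is smooth of dimension $r$. For the same reason
$$D:=\{K\supset L_1\}=\Quot_{C/\C}(E/L_1,k,1)$$
has dimension $r-1$. Consider a general Hecke line in $\bigoplus_{i\in I}L_i$, where $|I|=n$. It misses $D$ if $1\notin I$, and it meets $D$ in one point if $1\in I$. So $\mc O(D)$ is not in the image of $\Phi$.

(2) Let $E$ be general. It has $r^g$ subbundles $\tilde K_i$ of rank $n$ and degree $e-d+1$, and no subsheaf of that rank and larger degree. The locus where $F$ has torsion is thus the disjoint union of the divisors $D_i:=\{K\subset\tilde K_i\}$. The line bundle $\lambda(\mc F)\otimes\lambda(\det\mc F)^{-1}$ is trivial outside these divisors, and it has degree $1$ on a Hecke line in $D_1$. So $\mc O(D_1)$ has nonzero degree on that line. It has degree zero on a Hecke line in $D_2$, and so it is not in the image of $\Phi$.

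(3) Let $E$ be general and $e=d=r-1$. Then $\deg K=0$, and $E$ has $r^2$ line subbundles $N_i$ of degree $0$, with $\Ext^*(N_i,E/N_i)=0$. The loci $D_i:=\{K\supset N_i\}$ are smooth curves in the surface $\mc Q$. Two of them meet only at $K=N_i\oplus N_j$.

The curve $D_i$ parametrizes line subsheaves $K/N_i$ of $E/N_i$. Let $\Theta$ be the theta class and $\zeta:=-\det\mc K_P$. By the Porteous formula, the direct image of $D_i$ in $J$ has class $(r-1)\Theta$, and $\zeta\cdot D_i=(r-1)^2$. On $D_i$ we have $\lambda(\mc K)=\zeta-\Theta$. So a line bundle in the image of $\Phi$ has the same degree on all the $D_i$.

The normal bundle of $D_i$ has fibers $\Hom(N_i,F)\cong\Ext^1(N_i,K/N_i)$, so its class is $\Theta-\zeta$. Thus $D_1^2=2(r-1)-(r-1)^2<0\leqslant D_1\cdot D_2$. Hence $\mc O(D_1)$ is not in the image of $\Phi$.
\end{proof}

\begin{proposition}
Let $E=\mc O_C^{\oplus r}$ and $2k\geqslant r$, so that $\theta(E)=d-k(g-1)$. If $\theta(E)=r-2$, then $\dim\mc Q>v$. If $\theta(E)=r-1$, then $\mc Q$ is reducible. If $\theta(E)=r$, then $\mc Q$ is not $\mathbb Q$-factorial.
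\end{proposition}
\begin{proof}
Let $Y\subset\mc Q$ be the closed set where $H^0(K)\neq0$. The pairs consisting of $K$ and a line in $H^0(K)$ form a bundle over $\mathbb P^{r-1}$ with fiber $\Quot_{C/\C}(\mc O_C^{\oplus(r-1)},k,d)$. Every component of this bundle has dimension at least $v-(\theta(E)-r+1)$.

As $d\geqslant n-1$, we may choose
$$K_0=\mc O_C\oplus\bigoplus_{i=1}^{n-1}\mc O_C(-D_i)\subset E$$
with nonzero effective divisors $D_i$. Since $h^0(K_0)=1$, the set $Y$ has dimension at least $v-(\theta(E)-r+1)$ at $K_0$. This proves the first assertion.

If $\theta(E)\geqslant r-1$, then $d\geqslant n$. So $\mc Q$ contains a direct sum of $n$ line bundles of negative degree, and $Y\neq\mc Q$. For $\theta(E)=r-1$, the scheme $\mc Q$ has dimension $v$, and $Y$ contains one of its components. This proves the second assertion.

If $\theta(E)=r$, then $\mc Q$ is integral and $Y$ contains a prime divisor $D$ through $K_0$. As $d>n$, there is a subsheaf $\tilde K$ of degree $1-d$ without sections, and Hecke lines in it miss $D$. We may choose some $D_i$ of degree $\geqslant2$, with $P$ outside its support. Removing a point from it gives a subsheaf $\tilde K\supset K_0$ with $h^0(\tilde K)=1$. A general Hecke line in this $\tilde K$ through $K_0$ meets $D$ and is not contained in $Y$. But $\Phi$ is an isomorphism, so every line bundle has the same degree on these two lines. Hence no nonzero multiple of $D$ is Cartier.
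\end{proof}

\begin{thebibliography}{BDW}
\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).
\bibitem[BDW]{BDW} A. Bertram, G. Daskalopoulos and R. Wentworth, \emph{Gromov invariants for holomorphic maps from Riemann surfaces to Grassmannians}, J. Amer. Math. Soc. 9 (1996).
\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997).
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[Di]{Di} A. Dimca, \emph{Sheaves in topology}, Springer, 2004.
\bibitem[DB]{DB} P. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981).
\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981).
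\bibitem[GI]{GI} C. Gangopadhyay and A. Ito, \emph{Birational geometry of Quot schemes on smooth projective curves via stable pairs}, arXiv:2604.21303.
\bibitem[GS]{GS} C. Gangopadhyay and R. Sebastian, \emph{Picard groups of some Quot schemes}, arXiv:2210.17179.
\bibitem[GS2]{GS2} C. Gangopadhyay and R. Sebastian, \emph{Nef and effective cones of some Quot schemes}, Doc. Math. (2026), arXiv:2405.04067.
\bibitem[GHS]{GHS} O. Garc\'ia-Prada, J. Heinloth and A. Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. 16 (2014).
\bibitem[HO]{HO} R. Hern\'andez and D. Ortega, \emph{The divisor class group of a Quot scheme}, Tbilisi Math. J. 3 (2010).
\bibitem[Ho]{Ho} Y. I. Holla, \emph{Counting maximal subbundles via Gromov--Witten invariants}, Math. Ann. 328 (2004).
\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
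\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986).
\bibitem[La]{La} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).
\bibitem[PR]{PR} M. Popa and M. Roth, \emph{Stable maps and Quot schemes}, Invent. Math. 152 (2003).
\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000).
\bibitem[St]{St} S. A. Str\o mme, \emph{On parametrized rational curves in Grassmann varieties}, Lecture Notes in Math. 1266, Springer, 1987.
\end{thebibliography}
\end{document}
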